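\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}
\title[Reflected random walks with arbitrary steps]{Dimension gap and phase transition for reflected random walks with arbitrary steps in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend an expanding interval map with at most countably many full branches by a reflected walk on $\N^k\times\Z^{d-k}$. We prove a variational formula for the Gurevich pressure, compute the dimensions of the recurrent and transient sets, and characterise the dimension gap. No bound or moment condition on the steps and no regularity of the base is needed. We also compute the one-sided second derivatives of the geometric pressure. On the half-line, a point of zero drift is a second-order phase transition exactly when the negative steps have an exponential moment, the variance is finite and an asymptotic covariance does not vanish. Heavy tails produce transitions of higher order, which we determine. As an application, the covariance criterion holds for the Gauss system and fails for its linearisation.
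\end{abstract}

\keywords{Skew products, Gurevich pressure, dimension gap, phase transition, reflected random walk, heavy tails}
\maketitle

\section{Introduction}

A walk whose steps are read off from the itinerary of an expanding interval map defines a skew product with non-compact phase space. Such systems model induced maps of unimodal dynamics \cite{SV97,BT12}. They are among the simplest in which the recurrent points can have smaller Hausdorff dimension than the repeller.

Gr\"oger, Jaerisch and Kesseb\"ohmer studied walks on $\Z$ over finitely many branches in \cite{GJK22}. In \cite{GJK26} they admitted infinitely many branches and a reflective boundary. They obtained a variational formula for the Gurevich pressure, a trichotomy for the dimensions of the recurrent and transient sets, and a covariance criterion for a second-order phase transition. Their walks are one-dimensional and step down by at most one, although they note that another fixed lower bound is possible. Their base is strongly regular, and their criterion requires an exponential moment. Subsequently, Jaerisch and Kesseb\"ohmer \cite{JK26} analysed escape rates for one-dimensional walks with Lindley reflection and finitely many branches.

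We prove the variational formula and the trichotomy in every dimension, for arbitrary steps and without regularity of the base (Theorems \ref{thm:dim}, \ref{thm:tri} and \ref{thm:var}). In this generality the drift no longer decides the matter. Almost every point may escape although there is no gap, and a planar walk may have a gap although neither coordinate has one.

For phase transitions we give a formula in every dimension (Theorem \ref{thm:second}). On the half-line it yields a criterion with no moment hypothesis beyond the existence of the drift (Corollary \ref{cor:second}). For regularly varying tails with infinite variance we find the order of the transition (Theorem \ref{thm:order}). These results confirm the expectation in \cite[Section 3.4]{GJK26} that the covariance criterion is valid for the Gauss system. They also correct \cite[Section 3.5]{GJK26}: the transition of the linearised Gauss system has order greater than three.

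Special cases of the variational formula are known. Besides those in \cite{GJK22,GJK26,JK26}, Sharp \cite{Sha25} has the formula for $\Z^d$-extensions under an exponential moment condition. For independent steps and Lindley reflection, time reversal turns a return to the origin into survival in an orthant. The exponential rate of survival was found by Garbit and Raschel \cite{GR16} under exponential moment assumptions; see \cite{PW21} for recurrence in the quadrant.

Our lower bounds combine convex duality with the method of types, as in Cram\'er's theorem; compare \cite{FJLR15} for related variational principles. Expanding the pressure in a heavy-tailed direction by perturbing the transfer operator follows Aaronson and Denker \cite{AD01} and Sarig \cite{Sar06}. The shape of Theorem \ref{thm:second} is familiar from parametric optimisation \cite{BS00}.

\section{Exposition of main results}

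\subsection{Expanding interval maps}

Let $(J_i)_{i\in I}$ be at least two and at most countably many disjoint open subintervals of $(0,1)$. Let $F_0$ map each $J_i$ onto $(0,1)$, with a $C^2$ extension to $\overline{J_i}$. We assume that $\sup|F_0''|/(F_0')^2<\infty$ and that some iterate of $F_0$ is uniformly expanding. Up to a countable set, we identify the repeller $\mathfrak R_0$ with the full shift $(I^\N,\sigma)$, where $\N=\{0,1,\dots\}$.

A function $g$ is \emph{H\"older} if $|g(x)-g(y)|\le C\vartheta^n$ whenever $x$ and $y$ share their first $n\ge1$ symbols, for some $C$ and $\vartheta<1$. It may be unbounded. The geometric potential $\varphi=-\log|F_0'|$ is H\"older. For $\omega\in I^n$, let $S_\omega g$ and $\underline S_\omega g$ be the supremum and infimum of $\sum_{k<n}g\circ\sigma^k$ on the cylinder $[\omega]$. They differ by at most a constant $D_g$. Put
\[
\PP(g)=\lim_{n\to\infty}\frac1n\log\sum_{\omega\in I^n}\e^{S_\omega g}\in(-\infty,\infty],
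\]
and define $\PP_K$ in the same way for the subshift over $K\subset I$. We use the following facts from \cite[Chapters 2 and 4]{MU03}.
\begin{enumerate}
\item[(P1)] $\PP$ is convex, and it is the supremum of $\PP_K$ over finite $K$. It is finite at $g$ if and only if $\sum_i\e^{S_ig}<\infty$.
\item[(P2)] If $\PP(g)<\infty$, there is an ergodic invariant Gibbs measure $\mu_g$, with $\mu_g[\omega]\asymp\exp(S_\omega g-|\omega|\PP(g))$. Thus for H\"older $f$ we have $\PP(g+f)<\infty$ if and only if $\int\e^f\dd\mu_g<\infty$.
\item[(P3)] $\delta_0\coloneqq\dim_H\mathfrak R_0=\inf\{s\ge0:\PP(s\varphi)\le0\}>0$. If $W\subset I^n$ is finite, $s\ge0$ and $\sum_{\omega\in W}\e^{\underline S_\omega(s\varphi)}>1$, then the infinite concatenations of words from $W$ form a set of dimension at least $s$.
\end{enumerate}
By (P1), $\PP(\delta_0\varphi)\le0$, so $\mu\coloneqq\mu_{\delta_0\varphi}$ exists. Let $\theta=\inf\{s\in\R:\PP(s\varphi)<\infty\}$. The base is \emph{strongly regular} if $\theta<\delta_0$, and then $\PP(\delta_0\varphi)=0$. We do not assume this. A function $f$ has an \emph{exponential moment} if $\e^{tf}$ is integrable for some $t>0$.

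\subsection{Extensions with a reflective boundary}

Fix $d\ge1$ and a set $B\subset\{1,\dots,d\}$ of reflected coordinates, and put
\[
\HH=\{z\in\Z^d:z_j\ge0\text{ for }j\in B\},\qquad Q=\{q\in\R^d:q_j\le0\text{ for }j\in B\}.
\]
The \emph{step function} is an arbitrary map $\psi:I\to\Z^d$, viewed also as a function of the first symbol. A \emph{reflexion rule} is a map $\Psi:\HH\times I\to\HH$ with $\Psi_j(z,i)=z_j+\psi_j(i)$ for $j\notin B$ and
\begin{equation}\label{eq:rule}
z_j+\psi_j(i)\le\Psi_j(z,i)\le\max\{z_j+\psi_j(i),M_i\}\qquad(j\in B),
\end{equation}
for some numbers $M_i\ge0$. The rule is \emph{bounded} if there is $M\ge1$ such that, for $j\in B$,
\begin{equation}\label{eq:bounded}
\begin{aligned}
\Psi_j(z,i)&\le(z_j+\psi_j(i))^++M&&\text{always},\\
\Psi_j(z,i)&=z_j+\psi_j(i)&&\text{if }\min\{z_j,z_j+\psi_j(i)\}\ge M.
\end{aligned}
\end{equation}
The rules of \cite{GJK26} and the Lindley rule $(z_j+\psi_j(i))^+$ are bounded. The mirror rule $|z_j+\psi_j(i)|$ satisfies \eqref{eq:rule}.

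The extension is $F_\HH(x,z)=(F_0x,\Psi(z,i))$ for $x\in J_i$. For a word $\omega$, let $\psi(\omega)$ be the sum of its steps and $\Psi(z,\omega)$ the position reached from $z$. Throughout we assume \emph{transitivity}: for all $z,z'\in\HH$ there is a word with $\Psi(z,\omega)=z'$.

Write $z_n$ for the position at time $n$. The \emph{recurrent}, \emph{uniformly recurrent} and \emph{transient} subsets of $\mathfrak R_0\times\HH$ are
\[
R=\{\liminf|z_n|<\infty\},\qquad R_u=\{\sup|z_n|<\infty\},\qquad T=\{|z_n|\to\infty\}.
\]
Clearly $\max\{\dim_HR,\dim_HT\}=\delta_0$. There is a \emph{dimension gap} if $\dim_HR<\delta_0$.

\subsection{Dimension gaps and transient sets}

For $q\in\R^d$ put
\[
s(q)=\inf\{s\ge0:\PP(s\varphi+q\cdot\psi)\le0\}\in[0,\infty].
\]
Let $\mathcal E$ consist of the unit vectors $\ee_1,\dots,\ee_d$ and the vectors $-\ee_j$ with $j\notin B$.

\begin{thm}\label{thm:dim}
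For every reflexion rule,
\[
\dim_HR_u=\dim_HR=\inf_{q\in Q}s(q).
\]
For every bounded rule,
\[
\dim_HT=\max_{\ee\in\mathcal E}\ \inf_{t\ge0}s(t\ee).
\]
\end{thm}

We call $q\in\R^d$ \emph{effective} if both of the following hold.
\begin{enumerate}
\item[(E1)] $\sum_i|J_i|^s\e^{tq\cdot\psi(i)}<\infty$ for some $s<\delta_0$ and some $t\ge0$.
\item[(E2)] Either $\PP(\delta_0\varphi)<0$, or $q\cdot\psi$ has an exponential moment with respect to $\mu$ and $\int q\cdot\psi\dd\mu<0$.
\end{enumerate}
For a strongly regular base, (E1) is automatic and only the second alternative in (E2) can occur. The names in the next theorem go back to Avila and Lyubich \cite{AL08}.

\begin{thm}[Trichotomy]\label{thm:tri}
$F_\HH$ has a dimension gap if and only if some $q\in Q$ is effective. For a bounded rule exactly one of the following holds.
\begin{description}
\item[Lean case] $\dim_HR>\dim_HT$. This happens if and only if $\HH=\N^d$ and all of $\ee_1,\dots,\ee_d$ are effective.
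\item[Black hole case] $\dim_HR<\dim_HT$. This happens if and only if some $q\in Q$ is effective.
\item[Balanced case] $\dim_HR=\dim_HT=\delta_0$. This happens for all remaining systems.
\end{description}
If $\PP(\delta_0\varphi)=0$, then in each fibre $\mu(R)=1$ in the lean case and $\mu(T)=1$ in the black hole case.
\end{thm}

On the half-line the statement is symmetric in the two tails of $\psi$.

\begin{cor}\label{cor:tri}
Let $\HH=\N$, with a bounded rule and a strongly regular base. Put $\alpha=\int\psi\dd\mu\in[-\infty,\infty]$ whenever this is defined.
\begin{enumerate}
\item The system is lean if and only if $\psi^+$ has an exponential moment and $\alpha<0$.
\item It is a black hole if and only if $\psi^-$ has an exponential moment and $\alpha>0$.
\item The dimensions of $R$ and $T$ are $\delta_0$ and $\inf_{q\in\R}s(q)$, in some order.
\item If $\alpha>0$ then $\mu(T)=1$, and if $\alpha\le0$ then $\mu(R)=1$.
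\end{enumerate}
\end{cor}

For $\psi\ge-1$ the moment condition in (2) is automatic, and we recover \cite[Theorem 2.6]{GJK26}.

\subsection{Gurevich pressure and phase transitions}

The Gurevich pressure of the lift of a H\"older function $g$ is
\[
\PP(g,\HH)=\limsup_{n\to\infty}\frac1n\log\sum_{\omega\in I^n:\ \Psi(0,\omega)=0}\e^{S_\omega g}.
\]
The usual definition also fixes the first symbol. Prefixing a fixed loop shows that this does not change the value.

\begin{thm}[Variational formula]\label{thm:var}
For every reflexion rule and every H\"older $g$,
\[
\PP(g,\HH)=\min_{q\in Q}\PP(g+q\cdot\psi)\in(-\infty,\infty].
\]
\end{thm}

The first inequality in \eqref{eq:rule} cannot be dropped. Take $\HH=\N$ and three symbols with steps $-1,1,1$ and weights $\e^g=\frac19,1,1$. If the second symbol holds the walk at $0$, then $\PP(g,\N)\ge0$, whereas the minimum is $\frac12\log\frac89$.

Put $p(s,q)=\PP(s\varphi+q\cdot\psi)$ and $\Lambda(s)=\PP(s\varphi,\HH)=\min_{q\in Q}p(s,q)$. The function $\Lambda$ is convex. It has a \emph{second-order phase transition} at $s_0$ if it is $C^1$ near $s_0$ but not twice differentiable at $s_0$. For a Gibbs measure $\nu$ and an integrable H\"older function $f$, the asymptotic variance is
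\[
\var_\nu(f)=\operatorname{Var}_\nu(f)+2\sum_{n\ge1}\operatorname{Cov}_\nu(f,f\circ\sigma^n)\in[0,\infty].
\]
The series always converges, so $\var_\nu(f)=\infty$ exactly when $f\notin L^2(\nu)$. We write $\cov_\nu(f,f')$ for the associated symmetric bilinear expression. It is finite as soon as $f$, $f'$ and $ff'$ are integrable.

\begin{thm}[Second derivatives]\label{thm:second}
Suppose that $\psi(I)$ spans $\R^d$. Let $q_0\in Q$ minimise $p(s_0,\cdot)$, and suppose that $p$ is finite on a neighbourhood of $(s_0,q_0)$ relative to $\R\times Q$. Then $\psi$ is integrable for $\nu=\mu_{s_0\varphi+q_0\cdot\psi}$, the function $\Lambda$ is $C^1$ near $s_0$, and $\Lambda'(s_0)=\int\varphi\dd\nu$. The right and left derivatives of $\Lambda'$ at $s_0$ exist and equal
\[
\kappa_\pm=\min_{v\in\mathcal K}\var_\nu(\pm\varphi+v\cdot\psi),
\]
where $B_0=\{j\in B:q_{0,j}=0\}$ and
\[
\mathcal K=\Big\{v\in\R^d:v_j\le0\text{ for }j\in B_0,\ \int v\cdot\psi\dd\nu=0\Big\}.
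\]
\end{thm}

If $\HH=\N^d$ and each $\psi_j$ is bounded below, the finiteness hypothesis holds at every $s_0>\theta$, however heavy the upper tails are. In general, the theorem does not cover minimisers on the edge of the finiteness domain relative to $Q$. At a point of zero drift on the half-line this restriction can be removed.

\begin{cor}[Second-order phase transition]\label{cor:second}
Let $\HH=\N$, $s_0>\theta$, $\nu=\mu_{s_0\varphi}$ and $\int\psi\dd\nu=0$. Then $\Lambda$ has a second-order phase transition at $s_0$ if and only if
\begin{enumerate}
\item $\psi^-$ has an exponential moment with respect to $\nu$,
\item $\psi\in L^2(\nu)$, and
\item $\cov_\nu(\varphi,\psi)\ne0$.
\end{enumerate}
In that case $|\kappa_+-\kappa_-|=\cov_\nu(\varphi,\psi)^2/\var_\nu(\psi)$. In all other cases $\Lambda$ is twice differentiable at $s_0$.

If $\psi$ is bounded below, then $\Lambda$ is $C^1$ on $(\theta,\infty)$ and is twice differentiable at each $s>\theta$ with $\int\psi\dd\mu_{s\varphi}\ne0$.
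\end{cor}

When only (2) fails, the transition can persist at higher order.

\begin{thm}[Order of the transition]\label{thm:order}
In the setting of Corollary \ref{cor:second}, assume (1) and suppose that $\nu(\psi>t)\sim At^{-\beta}$ as $t\to\infty$, with $A>0$ and $1<\beta<2$. Suppose that $c=\cov_\nu(\varphi,\psi)\ne0$, and put
\[
\gamma=\frac{\beta}{\beta-1}>2,\qquad b=\frac{A\,\Gamma(2-\beta)}{\beta-1}.
\]
Then $\Lambda(s)=\PP(s\varphi)$ for $s$ near $s_0$ with $c(s-s_0)\le0$. As $s\to s_0$ from the other side,
\[
\PP(s\varphi)-\Lambda(s)\sim\gamma^{-1}(\beta b)^{1-\gamma}\,|c(s-s_0)|^{\gamma}.
\]
\end{thm}

\section{Applications and examples}

\subsection{Escape without a dimension gap}

Take affine branches with $|J_0|=3/4$ and $|J_k|=1/(4\zeta(3)k^3)$ for $k\ge1$. Let $\psi(0)=1$ and $\psi(k)=-k$, with Lindley reflection on $\N$. Then $\mu$ is Lebesgue measure and $\alpha=3/4-\zeta(2)/(4\zeta(3))>0$, so almost every point is transient. But $\psi^-$ has no exponential moment, so $\dim_HR=1$. The equivalence between a gap and $\mu(T)=1$ in \cite{GJK26} therefore depends on the lower tail of $\psi$.

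\subsection{A gap that no coordinate detects}

On $\N^2$, use Lindley reflection and affine branches of total length one. Give the steps $\ee_1,\ee_2$ branches of length $1/4$ and the steps $-\ee_1,-\ee_2$ branches of length $1/8$. Give the steps $\pm(k,-k)$, $k\ge1$, branches of length $1/(8\zeta(3)k^3)$.

Neither $\psi_1^-$ nor $\psi_2^-$ has an exponential moment. Hence for each coordinate the points at which it is recurrent have dimension one. However, $\psi_1+\psi_2$ is bounded with positive mean, so $(-1,-1)$ is effective and $\dim_HR<1$.

\subsection{The linearised Gauss system}

Take affine branches with $|J_k|=1/(\zeta(2)k^2)$ and $\psi(k)=k-2$ for $k\ge1$, on $\HH=\N$. The measure $\mu_{s\varphi}$ is Bernoulli with weights $k^{-2s}/\zeta(2s)$. For $s>1$ the drift is $\zeta(2s-1)/\zeta(2s)-2$. Its derivative is $\cov(\varphi,\psi)=-2\operatorname{Cov}(\log k,k)<0$. The drift tends to $+\infty$ as $s\searrow1$, and $\zeta(3/2)<2.62<2\zeta(5/2)$. So it has a unique zero $s_0$, and $1<s_0<5/4$; numerically $s_0\approx1.239$.

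Now $\sum_k(k-2)^2k^{-2s_0}=\infty$. By Corollary \ref{cor:second}, $\Lambda$ is twice differentiable at $s_0$, although the covariance is non-zero. Theorem \ref{thm:order} applies with $\beta=2s_0-1$ and gives a transition of order
\[
\gamma=\frac{2s_0-1}{2s_0-2}>3\qquad(\gamma\approx3.09).
\]
In \cite[Section 3.5]{GJK26} a jump of the second derivative is asserted for this system. The denominator of that jump is a multiple of the divergent series above, so the jump is in fact zero.

\subsection{The Gauss system}

Let $F_0$ be the Gauss map, $J_k=(\frac1{k+1},\frac1k)$, $\psi(k)=k-2$ and $\HH=\N$. Here $\theta=1/2$ and $\mu_{s\varphi}[k]\asymp k^{-2s}$. Thus $\psi\in L^2(\mu_{s\varphi})$ exactly when $s>3/2$, and the issue is where the drift $\alpha(s)=\int\psi\dd\mu_{s\varphi}$ vanishes.

\begin{prop}
The drift has a zero, and all its zeros lie in $(3/2,2)$. At each zero $s_0$, the function $\Lambda$ has a second-order phase transition if and only if $\cov_{\mu_{s_0\varphi}}(\varphi,\psi)\ne0$.
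\end{prop}

\begin{proof}
For $s\le1$ we have $\alpha(s)=\infty$. On $(1,\infty)$ the drift is continuous; see the first paragraph of the proof of Theorem \ref{thm:order}. By Corollary \ref{cor:second} it suffices to show that $\alpha<0$ on $[2,\infty)$ and $\alpha>0$ on $(1,3/2]$.

Let $(a_n)_{n\in\Z}$ be the digits under the natural extension of $\mu_{s\varphi}$. Put $x=[0;a_1,a_2,\dots]$, $y=[0;a_{-1},a_{-2},\dots]$ and $t=x+y\in[0,2]$. Derivatives of iterates of $F_0$ are squares of continuants. A continuant is the product of the continuants to the left and right of $a_0$ with $a_0+x+y$, where $x$ and $y$ are truncated. Hence, given all other digits, $a_0=k$ has probability proportional to $(k+t)^{-2s}$.

The mean of this law increases with $t$ and decreases with $s$, since the likelihood ratios are monotone in $k$. For $s\ge2$ it is therefore at most $\zeta(3,3)/\zeta(4,3)-2<1.9$, where $\zeta(\cdot,\cdot)$ is the Hurwitz function. So $\alpha(s)<0$.

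Now let $1<s\le3/2$ and suppose that $\E a_0\le2$. Since
\[
(k+t)^{-2s}=\Gamma(2s)^{-1}\int_0^\infty\tau^{2s-1}\e^{-(k+t)\tau}\dd\tau,
\]
the conditional law of $a_0$ is a mixture of geometric laws on $\{1,2,\dots\}$. For such a law with mean $\eta$, the mean of $1/(a_0+x)$ is
\[
f(\eta,x)=\int_0^1\frac{u^x}{1+(\eta-1)(1-u)}\dd u .
\]
The integrand is log-convex in $(\eta,x)$ and decreasing in each variable. Stationarity and Jensen's inequality give
\[
\E x=\E\frac1{a_0+x}\ge f(2,\E x)=\sum_{k\ge1}\frac{2^{-k}}{k+\E x}.
\]
The first four terms show that $f(2,0.48)>0.488$. Hence $\E x>0.48$, and in the same way $\E y>0.48$.

Put $G_2(v)=v/(v^2+\frac1{12})$ and $G_3(v)=1/(2v^2+\frac3{10})$. For $w\ge1$,
\begin{align*}
G_2(w-\tfrac12)-G_2(w+\tfrac12)&=\frac{w^2-\frac13}{w^4-\frac13w^2+\frac19}\le w^{-2},\\
G_3(w-\tfrac12)-G_3(w+\tfrac12)&=\frac{4w}{4w^4-\frac45w^2+\frac{16}{25}}\ge w^{-3}.
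\end{align*}
Sum over $w=t+1,t+2,\dots$ and put $v=t+\frac12\in[\frac12,\frac52]$. This gives
\[
\E(a_0\mid t)\ge\frac{\zeta(2,1+t)}{\zeta(3,1+t)}-t\ge\frac{G_2(v)}{G_3(v)}-t=t+1+\tfrac2{15}G_2(v)\ge t+1+\tfrac1{19}.
\]
Thus $\E a_0>1.96+\frac1{19}>2$, a contradiction.
\end{proof}

The proposition establishes the criterion for the Gauss system. We have not proved that the covariance is non-zero at the zeros of the drift.

\section{Thermodynamic formalism for reflected extensions}

\subsection{Words with prescribed displacement}

The first inequality in \eqref{eq:rule} gives
\begin{equation}\label{eq:push}
q\cdot(\Psi(z,\omega)-z)\le q\cdot\psi(\omega)\qquad(q\in Q).
\end{equation}
Let $C\subset\R^d$ be a product of factors $\R$, $\R_{\ge0}$, $\R_{\le0}$ and $\{0\}$. Call $C$ \emph{admissible} if for each non-zero $q\in C$ there is $i\in I$ with $q\cdot\psi(i)>0$.

\begin{lem}\label{lem:adm}
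The cone $Q$ is admissible. For a bounded rule, so is $\R_{\ge0}\ee$ for each $\ee\in\mathcal E$.
\end{lem}

\begin{proof}
For non-zero $q\in Q$, choose $z,z'\in\HH$ with $q\cdot(z'-z)>0$ and apply \eqref{eq:push} to a word leading from $z$ to $z'$. This also covers $\pm\ee_j$ for $j\notin B$. If $j\in B$ and $\psi_j\le0$, then \eqref{eq:bounded} gives $\Psi_j(z,i)\le\max\{z_j,2M\}$, which contradicts transitivity.
\end{proof}

The next lemma is the source of all our lower bounds. Its sign constraints hold exactly, word by word, so no recurrence theorem or moment condition will be needed.

\begin{lem}\label{lem:words}
Let $C$ be admissible and $g$ H\"older. Then $q\mapsto\PP(g+q\cdot\psi)$ attains its infimum on $C$. For each real $c$ below this infimum there are $n\ge1$ and a finite set $W\subset I^n$ such that
\[
q\cdot\psi(\omega)\ge0\quad(q\in C,\ \omega\in W),\qquad\sum_{\omega\in W}\e^{\underline S_\omega g}>\e^{cn}.
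\]
\end{lem}

\begin{proof}
By compactness of the unit sphere, there are a finite $K_0\subset I$ and $\varepsilon>0$ with $\max_{i\in K_0}q\cdot\psi(i)\ge\varepsilon|q|$ on $C$. Considering fixed points, we get
\[
\PP_K(g+q\cdot\psi)\ge\varepsilon|q|-\mathrm{const}\qquad(q\in C,\ K\supset K_0).
\]
For finite $K$ the left side is continuous in $q$. By (P1), $\PP(g+q\cdot\psi)$ is lower semicontinuous and coercive on $C$, so the infimum is attained.

Choose $c'$ strictly between $c$ and the infimum. For finite $K\supset K_0$, the sets $\{q\in C:\PP_K(g+q\cdot\psi)\le c'\}$ are compact, decrease with $K$ and have empty intersection. Fix $K$ for which this set is empty.

Choose $N$ with $Nc'-D_g>Nc$, and put $w_\omega=\e^{\underline S_\omega g}$ for $\omega\in K^N$. The partition sums defining $\PP_K$ are submultiplicative, so for all $q\in C$,
\[
Nc'-D_g\le\log\sum_{\omega\in K^N}w_\omega\e^{q\cdot\psi(\omega)}=\max_\pi\Big(\Phi(\pi)+q\cdot\sum_\omega\pi_\omega\psi(\omega)\Big).
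\]
Here $\pi$ runs over probability vectors on $K^N$, and $\Phi(\pi)=\sum_\omega\pi_\omega\log(w_\omega/\pi_\omega)$.

The expression in brackets is concave and continuous in $\pi$, which ranges over a compact simplex, and affine in $q$. By the minimax theorem there is one $\pi$ for which its infimum over $C$ exceeds $Nc$. As $C$ is a cone, this means
\[
\Phi(\pi)>Nc,\qquad q\cdot\sum_\omega\pi_\omega\psi(\omega)\ge0\quad(q\in C).
\]
The second condition defines a rational polytope, so we may take $\pi$ rational.

Let $\ell$ be a common denominator of the $\pi_\omega$. Let $W$ consist of all concatenations of $\ell$ blocks in which each $\omega\in K^N$ occurs exactly $\ell\pi_\omega$ times. These words satisfy the sign constraints. Since $\underline S$ is superadditive, Stirling's formula bounds their total weight below by $\exp(\ell\Phi(\pi)-O(\log\ell))$. This exceeds $\e^{c\ell N}$ for large $\ell$.
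\end{proof}

\begin{lem}\label{lem:bdd}
Let $W$ be given by Lemma \ref{lem:words} for $C=Q$. All walks that start at $0$ and follow a concatenation of words from $W$ stay in one finite subset of $\HH$.
\end{lem}

\begin{proof}
For $\omega\in W$ we have $\psi_j(\omega)\le0$ if $j\in B$ and $\psi_j(\omega)=0$ otherwise. So there is $L$ such that every subword $\tau$ of a concatenation has $\psi_j(\tau)\le L$ for $j\in B$ and $|\psi_j(\tau)|\le L$ for $j\notin B$. For $j\in B$, iterating the second inequality in \eqref{eq:rule} gives $0\le z_{n,j}\le L+\max M_i$. The maximum is over the finitely many symbols used in $W$.
\end{proof}

\subsection{Gurevich pressure and dimension}

\begin{proof}[Proof of Theorem \ref{thm:var}]
If $\Psi(0,\omega)=0$ and $q\in Q$, then $q\cdot\psi(\omega)\ge0$ by \eqref{eq:push}. Hence $\PP(g,\HH)\le\PP(g+q\cdot\psi)$.

Conversely, let $c$ be smaller than the minimum, and take $W\subset I^n$ from Lemma \ref{lem:words} with $C=Q$. For each point of the finite set in Lemma \ref{lem:bdd}, fix a word leading from it to $0$. Let $L$ bound the lengths of these words. Appending the appropriate one maps $W^k$ injectively to loops at $0$ with lengths in $[kn,kn+L]$. Their total weight is at least $c_0\e^{ckn}$, with $c_0>0$ independent of $k$. Thus $\PP(g,\HH)\ge c$.
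\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By expansion, $s>s(q)$ implies $p(s,q)<0$, and therefore
\[
Z(s,q)\coloneqq\sum_{n\ge1}\sum_{\omega\in I^n}\e^{S_\omega(s\varphi)+q\cdot\psi(\omega)}<\infty.
\]
The interval corresponding to $[\omega]$ has length $O(\e^{S_\omega\varphi})$. On the other hand, suppose that $C$ is admissible and $0\le s<\inf_{q\in C}s(q)$. Then $\min_{q\in C}p(s,q)>0$, so Lemma \ref{lem:words} applies with $g=s\varphi$ and $c=0$.

\emph{The recurrent set.} The last remark with $C=Q$, together with Lemma \ref{lem:bdd} and (P3), gives $\dim_HR_u\ge\inf_Qs(q)$.

For the upper bound, let $q\in Q$ and $s>s(q)$, and fix $z_0$ and $L$. Suppose that $|z_n|\le L$ infinitely often. By \eqref{eq:push}, infinitely many prefixes $\omega$ of the itinerary satisfy $q\cdot\psi(\omega)\ge-|q|(L+|z_0|)$. The sum of $\e^{S_\omega(s\varphi)}$ over all such words is at most a constant times $Z(s,q)$. So these points form a set of dimension at most $s$, and countable stability gives $\dim_HR\le s$.

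\emph{The transient set, lower bound.} Let $\ee\in\mathcal E$ and $0\le s<\inf_{t\ge0}s(t\ee)$. Take $W$ for $C=\R_{\ge0}\ee$, and choose $i$ with $\ee\cdot\psi(i)>0$. For large $k$, the words $\omega i$ with $\omega\in W^k$ still have total weight greater than one. Each has displacement at least one in direction $\ee$. By \eqref{eq:rule}, $\ee\cdot z_n\to\infty$ along their concatenations. So $\dim_HT\ge s$ by (P3).

\emph{The transient set, upper bound.} We may assume that the maximum in the theorem is less than $\delta_0$. Choose $s$ strictly between the two. For each $\ee\in\mathcal E$ there is $t>0$ with $p(s,t\ee)<0$. If $\mathcal E$ contained a pair $\pm\ee_j$, convexity would give $\PP(s\varphi)<0$, which is impossible. Thus $\HH=\N^d$, and there are $t_j>0$ with $Z(s,t_j\ee_j)<\infty$.

Let $\mathcal A$ be the set of words $\omega$ with $\psi_j(\omega)\ge L$ for some $j$, where $L\ge1$ is so large that
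\begin{equation}\label{eq:half}
\sum_{\omega\in\mathcal A}\e^{S_\omega(s\varphi)}\le\sum_j\e^{-t_jL}Z(s,t_j\ee_j)\le\frac12 .
\end{equation}
Every transient orbit eventually satisfies $\max_jz_{n,j}\ge L+3M$. By countable stability, it suffices to consider orbits with a fixed $z_0$ that satisfy this for all $n\ge0$.

Let $\omega_0\omega_1\cdots$ be the itinerary of such an orbit. Given $n\ge1$, choose $j$ with $z_{n,j}\ge L+3M$. By \eqref{eq:bounded}, a step is not modified in coordinate $j$ if this coordinate is at least $2M$ both before and after it. There are two cases.
\begin{itemize}
\item If $z_{m,j}\ge2M$ for all $m<n$, then $\psi_j(\omega_0\cdots\omega_{n-1})\ge-|z_0|$.
\item Otherwise, let $m<n$ be the last time with $z_{m,j}<2M$. Then
\[
L+3M\le z_{n,j}\le3M+\psi_j(\omega_m)^++\psi_j(\omega_{m+1}\cdots\omega_{n-1}).
\]
So $\omega_m\cdots\omega_{n-1}$ or $\omega_{m+1}\cdots\omega_{n-1}$ belongs to $\mathcal A$.
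\end{itemize}
In the second case, remove this suffix and repeat the argument. It follows that every prefix of the itinerary has the form $\tau\tau_1\cdots\tau_k$ with $k\ge0$ and $\tau_l\in\mathcal A$, where $\tau$ is empty or satisfies $\psi_j(\tau)\ge-|z_0|$ for some $j$. By \eqref{eq:half}, the sum of $\e^{S_\omega(s\varphi)}$ over all words of this form is at most
\[
2\Big(1+\sum_j\e^{t_j|z_0|}Z(s,t_j\ee_j)\Big)<\infty.
\]
Hence $\dim_HT\le s$.
\end{proof}

\subsection{Gibbs measures and perturbation}

Let $g$ be H\"older with $\PP(g)<\infty$, and put $\nu=\mu_g$. Let $\mathcal B$ be the Banach algebra of bounded H\"older functions, for a fixed $\vartheta$ suitable for $g$ and $\varphi$. The normalised transfer operator $\LL u(x)=\sum_ip_i(x)u(ix)$ satisfies $\LL1=1$, $\LL^*\nu=\nu$ and $\|p_i\|_{\mathcal B}\le C\nu[i]$. The eigenvalue $1$ is simple, and the rest of the spectrum on $\mathcal B$ lies in a smaller disc \cite[Section 2.4]{MU03}.

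Let $\mathcal X$ be the Banach space with norm
\[
\|u\|_*=\sum_i\nu[i]\,\|u(i\,\cdot)\|_{\mathcal B}.
\]
It contains $\varphi$ and the $\psi_j$ whenever these are integrable. The operator $\LL(u\,\cdot)$ has norm $O(\|u\|_*)$ on $\mathcal B$.

Let $\Pi(u)$ be the logarithm of the leading eigenvalue of $\LL((1+u)\,\cdot)$. By perturbation theory for simple eigenvalues \cite{Kat95}, $\Pi$ is analytic near $0\in\mathcal X$, and
\begin{equation}\label{eq:Pi}
\Pi(u)=\int u\dd\nu+\tfrac12\mathsf b(u,u)+O(\|u\|_*^3).
\end{equation}
Here $\mathsf b$ is the bounded symmetric bilinear form on $\mathcal X$ given by
\[
\mathsf b(u,u)=2\sum_{n\ge1}\int u\,\Big(\LL^nu-\int u\dd\nu\Big)\dd\nu-\Big(\int u\dd\nu\Big)^2 .
\]
The iterates of $\LL(\e^f\cdot)$ applied to $1$ are comparable to the partition sums of $g+f-\PP(g)$. So for H\"older $f$ with $\|\e^f-1\|_*$ small,
\[
\PP(g+f)-\PP(g)=\Pi(\e^f-1).
\]
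Note also that $\cov_\nu(f,f')=\int ff'\dd\nu+\mathsf b(f,f')$.

\begin{lem}\label{lem:der}
Let $f$ depend only on the first symbol.
\begin{enumerate}
\item If $f$ has an exponential moment, then the right derivative of $t\mapsto\PP(g+tf)$ at $0$ is $\int f\dd\nu\in[-\infty,\infty)$.
\item If $f$ is integrable and $\var_\nu(f)=0$, then $f$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f$ is integrable, then $(\e^{tf}-1)/t\to f$ in $\mathcal X$ by dominated convergence, and \eqref{eq:Pi} applies. Otherwise, bound $f$ above by $\max\{f,-N\}$ and let $N\to\infty$.

(2) We may assume $\int f\dd\nu=0$. Put $v=\sum_{n\ge1}\LL^nf\in\mathcal B$. Expanding the square gives $\var_\nu(f)=\int(f+v-v\circ\sigma)^2\dd\nu$. The integrand is continuous and $\nu$ has full support, so $f=v\circ\sigma-v$ everywhere. Evaluating at the fixed points gives $f=0$.
\end{proof}

\subsection{The trichotomy}

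\begin{proof}[Proof of Theorem \ref{thm:tri}]
We claim that $q$ is effective if and only if $s(tq)<\delta_0$ for some $t\ge0$.

Suppose that $s(tq)<\delta_0$. Then $t>0$, condition (E1) holds by (P1), and $p(\delta_0,tq)<0$. If $\PP(\delta_0\varphi)=0$, then (P2), convexity and Lemma \ref{lem:der}(1) give the second alternative in (E2).

Conversely, let $q$ be effective. By (E2) and Lemma \ref{lem:der}(1), there is $t_1\ge0$ with $p(\delta_0,t_1q)<0$. By (E1), there are $s_2<\delta_0$ and $t_2\ge0$ with $p(s_2,t_2q)<\infty$. By convexity, $p$ is negative on the segment joining these two points near $(\delta_0,t_1q)$. This proves the claim.

The characterisations now follow from Theorem \ref{thm:dim} and $\max\{\dim_HR,\dim_HT\}=\delta_0$. We saw in the proof of that theorem that $\dim_HT<\delta_0$ forces $\HH=\N^d$.

Finally, let $\PP(\delta_0\varphi)=0$. Then $\mu[\omega]=O(\e^{S_\omega(s\varphi)})$ for $0\le s<\delta_0$. Apply the Borel--Cantelli lemma to the covers in the proof of Theorem \ref{thm:dim}, and use the invariance of $\mu$. This shows that whichever of $R$ and $T$ has dimension less than $\delta_0$ is $\mu$-null.
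\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tri}]
Parts (1) and (2) are Theorem \ref{thm:tri}. For (3), the two dimensions are $\inf_{q\le0}s(q)$ and $\inf_{q\ge0}s(q)$, and the larger is $\delta_0$.

By \eqref{eq:rule} and \eqref{eq:bounded}, $z_n\to\infty$ if and only if the Birkhoff sums of $\psi$ tend to $+\infty$. So (4) follows from the ergodic theorem if $\alpha\ne0$. If $\alpha=0$, use Atkinson's theorem \cite{Atk76}: for an ergodic probability measure, the Birkhoff sums of an integrable function with mean zero almost surely accumulate at $0$.
\end{proof}

\subsection{Phase transitions}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We use the preceding perturbation theory with $g=s_0\varphi+q_0\cdot\psi$. Put
\[
\mathcal T=\{v:v_j\le0\text{ for }j\in B_0\},\qquad Y=|\varphi|+\sum_{j\notin B_0}|\psi_j|+\sum_{j\in B_0}\psi_j^- .
\]
By the finiteness hypothesis, (P2) and H\"older's inequality, $Y$ has an exponential moment. Since $q_0$ is a minimiser, Lemma \ref{lem:der}(1) gives $\int v\cdot\psi\dd\nu\ge0$ for $v\in\mathcal T$. Taking $v=-\ee_j$ shows that each $\psi_j$ is integrable. Write $m=\int\psi\dd\nu$, so that $v\cdot m\ge0$ on $\mathcal T$.

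\emph{Step 1: an expansion.} For $(h,v)\in\R\times\mathcal T$ put
\[
\rho=|(h,v)|,\qquad f=h\varphi+v\cdot\psi,\qquad r=\e^f-1-f.
\]
Then $f\le\rho Y$, and hence
\begin{equation}\label{eq:r}
0\le r\le\min\{|f|,f^2\}+\rho^2Y^2\e^{\rho Y}.
\end{equation}
The H\"older seminorm of $f$ is $O(\rho)$, so
\[
\|r(i\,\cdot)\|_{\mathcal B}\le\sup_{[i]}r+C\rho\sup_{[i]}(|f|+r).
\]
For each $i$ this is $O(\rho^2)$. After division by $\rho$ it is dominated, for small $\rho$, by a sequence that is summable against $\nu[i]$. Hence $\|r\|_*=o(\rho)$, while $\|f\|_*=O(\rho)$. Put
\[
G(h,v)=p(s_0+h,q_0+v)-p(s_0,q_0)-h\int\varphi\dd\nu.
\]
Then \eqref{eq:Pi} gives
\begin{equation}\label{eq:G}
G(h,v)=v\cdot m+\int r\dd\nu+\tfrac12\mathsf b(f,f)+o(\rho^2).
\end{equation}
Two consequences follow.
\begin{enumerate}
\item[(a)] Let $t_n\searrow0$ and $(h_n,v_n)\to(h,v)$ in $\R\times\mathcal T$. By Fatou's lemma and $v_n\cdot m\ge0$,
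\[
\liminf_nt_n^{-2}G(t_nh_n,t_nv_n)\ge\tfrac12\var_\nu(h\varphi+v\cdot\psi).
\]
The left side is $+\infty$ if $v\notin\mathcal K$.
\item[(b)] For fixed $h$ and $v\in\mathcal K$, we have $t^{-2}G(th,tv)\to\frac12\var_\nu(h\varphi+v\cdot\psi)$ as $t\searrow0$. If $v\cdot\psi\in L^2(\nu)$, this follows from \eqref{eq:r} and dominated convergence. Otherwise it follows from (a).
\end{enumerate}

\emph{Step 2: the minimisers move by $O(t)$.} Fix a sign. For small $t>0$, let $q_0+tv_t$ minimise $p(s_0\pm t,\cdot)$ on $Q$. Then $v_t\in\mathcal T$, and by (b),
\[
G(\pm t,tv_t)\le G(\pm t,0)=O(t^2).
\]
Suppose that $|v_t|\to\infty$ along a sequence $t\searrow0$. We may assume that $w_t=v_t/|v_t|$ converges to a unit vector $w$. Put $\tau=\min\{t|v_t|,\sqrt t\}$, so that $\tau\to0$ and $t/\tau\to0$. By convexity,
\[
G(\pm t,\tau w_t)\le G(\pm t,0)=o(\tau^2).
\]
Now (a), applied at scale $\tau$, gives $w\cdot m=0$ and $\var_\nu(w\cdot\psi)=0$. By Lemma \ref{lem:der}(2), $w\cdot\psi\equiv0$. This contradicts the assumption that $\psi(I)$ spans $\R^d$. So $v_t$ is bounded.

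\emph{Step 3: conclusion.} Use (b) for the upper bound, and (a) along convergent subsequences of $v_t$ for the lower bound. This shows that the minimum defining $\kappa_\pm$ is attained and that
\[
\Lambda(s_0\pm t)=\Lambda(s_0)\pm t\int\varphi\dd\nu+\tfrac12\kappa_\pm t^2+o(t^2).
\]
By Step 2, the hypotheses also hold at all $s$ near $s_0$. So the convex function $\Lambda$ is differentiable near $s_0$, and hence $C^1$.

By convexity, $\Lambda'(s_0+t)$ lies between the difference quotients of $\Lambda$ over $s_0+[(1-\varepsilon)t,t]$ and $s_0+[t,(1+\varepsilon)t]$. Insert the expansion, let $t\searrow0$ and then $\varepsilon\searrow0$. This shows that $\Lambda'$ has right derivative $\kappa_+$ at $s_0$. The left derivative is treated in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:second}]
Suppose that (1) fails. If $p(s,q)<\infty$ for some $s$ and some $q<0$, then convexity and $s_0>\theta$ give $p(s_0,q')<\infty$ for some $q'<0$. This contradicts (P2). Hence $\Lambda(s)=\PP(s\varphi)$ for all $s$, and this function is analytic near $s_0$.

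Suppose that (1) holds. By convexity, $p$ is finite near $(s_0,0)$ in $\R\times\R_{\le0}$. By Lemma \ref{lem:der}(1), $q_0=0$ is a minimiser. So Theorem \ref{thm:second} applies with $\mathcal K=\R_{\le0}$. If $\psi\notin L^2(\nu)$, only $v=0$ gives a finite variance, and $\kappa_+=\kappa_-=\var_\nu(\varphi)$. Otherwise, with $c=\cov_\nu(\varphi,\psi)$,
\[
\kappa_\pm=\var_\nu(\varphi)-\frac{\max\{\pm c,0\}^2}{\var_\nu(\psi)}.
\]
The denominator is positive by Lemmas \ref{lem:adm} and \ref{lem:der}(2). This proves the criterion.

If $\psi$ is bounded below, Theorem \ref{thm:second} applies at every $s>\theta$. If the drift at $s$ is non-zero, then either $q_0<0$ and $\mathcal K=\R$, or $q_0=0$ and $\mathcal K=\{0\}$. In both cases $\kappa_+=\kappa_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
We have $\psi\in L^{1+\eta}(\nu)$ for some $\eta>0$, and $Y=|\varphi|+\psi^-$ has an exponential moment. By H\"older's inequality, $(1+|\varphi|)(1+|\psi|)\e^{\varepsilon Y}$ is integrable for small $\varepsilon>0$. By dominated convergence, the $\mathcal X$-valued map $(h,u)\mapsto\e^{h\varphi-u\psi}-1$ has continuous derivatives $\partial_h$, $\partial_u$ and $\partial_h\partial_u$ near the origin of $\R\times\R_{\ge0}$. Composing with $\Pi$, we see that the same holds for $p(s_0+h,-u)$. In particular, the drift is continuous at $s_0$.

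The mixed derivative at the origin is $-\int\varphi\psi\dd\nu-\mathsf b(\varphi,\psi)=-c$. Thus, as $(h,u)\to0$ with $u\ge0$,
\[
p(s_0+h,-u)-p(s_0+h,0)=p(s_0,-u)-p(s_0,0)-(c+o(1))hu .
\]
By \eqref{eq:G}, and since the negative steps contribute $O(u^2)$,
\[
p(s_0,-u)-p(s_0,0)=\int_0^\infty u(1-\e^{-ut})\,\nu(\psi>t)\dd t+O(u^2)=(b+o(1))u^\beta .
\]
By Step 2 in the proof of Theorem \ref{thm:second}, the minimising $u$ is $O(|h|)$. Therefore $\PP((s_0+h)\varphi)-\Lambda(s_0+h)$ is the maximum, over $u\ge0$ of size $O(|h|)$, of
\[
(c+o(1))hu-(b+o(1))u^\beta.
\]
For small $h$ with $ch\le0$ this maximum is zero. For $ch>0$, the function $chu-bu^\beta$ is maximal at $u=(ch/(\beta b))^{\gamma-1}=o(|h|)$, with value $\gamma^{-1}(\beta b)^{1-\gamma}(ch)^\gamma$. The $o(1)$ terms change this by a factor $1+o(1)$.
\end{proof}

\end{document}
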